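\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{definition}{Definition}
\newtheorem*{notation}{Notation}
\newtheorem*{example}{Example}

\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\cT}{\mathcal T}
\newcommand{\txi}{\tilde\xi}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Lk}{Lk}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\inv}{inv}

\begin{document}

\title{The Mordell--Weil rank of an abelian variety modulo $n$}
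\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a non-zero abelian variety over a number field $K$, and let $d$ be
the greatest common divisor of its Mordell--Weil ranks over the finite
extensions of $K$. We show that the rank divided by $d$ is not a sum of local
invariants modulo any $n>2$. For $n>2\dim A$, the rank modulo $n$ is a sum of
local invariants only if it is identically zero. We also show that over any
fixed number field, no sum of local invariants with values in a finite group
determines the rank of elliptic curves modulo any $n>2$. All these results are
unconditional.
\end{abstract}

\maketitle

The parity conjecture predicts a formula
$$
  \rk A/L\equiv\sum_w\lambda(A/L_w)\mod 2
$$
for the rank of an abelian variety $A$ over a number field $L$, with terms
given by local root numbers. T.~and V.~Dokchitser \cite{DD} proved that
elliptic curves admit no such formula modulo 3, 4 or 5. Assuming conjectures
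on ranks of twists, they extended this to all $n>2$ and to each individual
elliptic curve over $\Q$.

This paper treats an arbitrary abelian variety $A$ over an arbitrary number
field, and assumes no conjectures. In this generality the ranks may have a
common factor. For instance, if $A=E^g$ then the rank is zero modulo $g$, and
modulo $2g$ it records the parity of the rank of $E$. We prove that once the
greatest common factor $d$ is removed, there is no local formula modulo any
$n>2$ (Theorem \ref{main}). Moreover, whatever the value of $d$, a non-zero
local formula for the rank modulo $n$ forces $n\le2\dim A$, and $n=2$ if
$\End_{\bar K}A=\Z$ (Theorem \ref{strong}). For elliptic curves over a fixed
number field we also exclude a class of non-additive formulae
(Theorem \ref{fixed}). We do not determine $d$ in general; see \S\ref{sexp}.

The starting point is that a local formula forces the relation
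$$
  \rk A+\rk A^{\chi\chi'}\equiv\rk A^{\chi}+\rk A^{\chi'}\mod n
$$
whenever the quadratic character $\chi$ is trivial at enough places and ramifies
only at primes split by $\chi'$. So we need twists of the least possible rank
within a thin set of characters, and most of the paper is spent constructing
them (Theorem \ref{twist}). Twists of small Selmer rank were found by Mazur and
Rubin \cite{MR} and by Smith \cite{Sm1} under hypotheses on the 2-torsion, and
by Smith \cite{Sm2} for all elliptic curves over $\Q$. We cannot impose such
hypotheses, because we have to twist $A\times A^{\chi'}$ and to change the
ground field.

The construction borrows several ideas. Comparing Cassels--Tate pairings over a
cube of twists, and varying them through symbols between pairs of primes, is
Smith's method \cite{Sm1}; see also \cite{Mo,MS}. Congruences in the group ring
of such a cube are central to \cite{OA} and \cite{BT}, and the former also uses
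Ramsey's theorem. Our use of a Chevalley--Warning theorem is modelled on
Shafarevich's shrinking procedure \cite[\S IX.6]{NSW}. Taking primes in pairs,
so that their spins \cite{FIMR} cancel, is a device of Khare, Larsen and
Ramakrishna \cite{KLR}.

\section{Local formulae for the rank are parity formulae}

\begin{definition}
Let $K$ be a number field and $C$ an abelian group. A $C$-valued function
$\Lambda$ on the finite extensions of $K$ is a \emph{sum of local invariants} if
$$
  \Lambda(L)=\sum_w\lambda(L_w),
$$
where $w$ runs over the places of $L$, and $\lambda(L_w)$ depends only on the
place $v$ of $K$ below $w$ and on the extension $L_w/K_v$ up to isomorphism.
Similarly, a function $f$ on $\Hom(G_K,\pm1)$ is a sum of local invariants if
$f(\chi)=\sum_vf_v(\chi|_{G_{K_v}})$, and a function on elliptic curves over $K$
is one if it has the form $\sum_v\lambda_v(E/K_v)$.
\end{definition}

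\noindent
Each sum must have only finitely many non-zero terms. The terms may lie in any
abelian group containing $C$, so denominators as in \cite[Remark 14]{DD} are
allowed.

For a non-zero abelian variety $A/K$, put $d(A)=\gcd_L\rk A/L$, taken over all
finite extensions $L/K$. This is a positive integer, since $A(\bar K)$ has
infinite rank \cite{FJ}.

\begin{theorem}\label{main}
Let $A$ be a non-zero abelian variety over a number field. For every $n>2$, the
function
$$
  L\longmapsto\frac{\rk A/L}{d(A)}\mod n
$$
is not a sum of local invariants. In particular, neither is the rank of $A$.
\end{theorem}

\noindent
This follows by applying the next theorem with modulus $n\,d(A)$.

\begin{theorem}\label{strong}
Let $A$ be an abelian variety over a number field $K$. Suppose that
$L\mapsto\rk A/L\bmod n$ is a sum of local invariants and is not identically
zero. Then
\begin{enumerate}
\item $n$ divides $2\rk A/L$ for every $L$;
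\item $n\le2\dim A$;
\item if $A$ is geometrically simple and $\End_KA=\End_{\bar K}A$, then
$\End A\otimes\Q$ is a totally real field $F$, and $n$ divides $2[F:\Q]$.
\end{enumerate}
\end{theorem}

\begin{example}
Suppose $E$ is an elliptic curve of odd rank which satisfies the parity
conjecture over all extensions. Then $A=E^g$ and $n=2g$ satisfy the hypothesis,
so the bound in (2) is attained.

Let $A/\Q$ be attached to a newform of weight 2 and trivial character, and let
$g=\dim A$. Its ranks are multiples of $g$, and it has a quadratic twist of rank
$g$ by \cite{BFH,GZ,KL}. So $d(A)=g$, and there is no local formula modulo $n$
unless $n\mid 2g$. The case $g=1$ is \cite[Theorems 9 and 13]{DD} without the
conjectures.

Over every number field there are geometrically simple abelian varieties of
rank 1 in every dimension \cite{KM}. They have no local formula modulo any
$n>2$.
\end{example}

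\begin{theorem}\label{fixed}
Fix a number field $K$ and $n>2$. Let $\Lambda$ be a sum of local invariants of
elliptic curves over $K$, with values in a finite abelian group. Then there are
curves $E,E'$ over $K$ with $\Lambda(E)=\Lambda(E')$ and
$\rk E/K\not\equiv\rk E'/K\bmod n$.
\end{theorem}

\begin{notation}
Write $A^\chi$ for the twist of $A$ by $\chi\in\Hom(G_K,\pm1)$. Call a simple
abelian variety $B/K$ \emph{real} if $\End_KB\otimes\Q$ is a totally real field
$F$. In that case, for a prime $\fl\mid2$ of $F$, let $s_\fl(B)$ be the
$F_\fl$-dimension of the Selmer group $H^1_f(K,V_\fl B)$. Thus
$\rk B/K\le[F:\Q]\,s_\fl(B)$.

Call $A/K$ \emph{minimal} if each of its simple isogeny factors either has rank
0, or is real and has rank $[F:\Q]$. This implies $\rk A/K\le\dim A$.

A \emph{twisted prime} for $A$ is an odd prime whose inertia group acts on
$T_2A$ by a non-trivial character with values in $\{\pm1\}$. For example, if
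$\chi$ ramifies at an odd prime of good reduction for $A$, then this is a
twisted prime for $A^\chi$.

Given a finite set $S$ of places and a finite Galois extension $M/K$, call
$\chi$ \emph{admissible} if it is trivial at all places of $S$, ramifies only at
primes that split completely in $M$, and ramifies at some odd prime of good
reduction for $A$.
\end{notation}

\begin{theorem}\label{twist}
For all $A/K$, $S$ and $M$ there is an admissible $\chi$ such that $A^\chi$ is
minimal. If $A$ has a twisted prime that is unramified in $M$, then we may also
arrange that
$$
  s_\fl(B^\chi)\le1\qquad\text{and}\qquad s_\fl(B^\chi)\equiv s_\fl(B)\mod2
$$
for all real simple factors $B$ of $A$ and all $\fl\mid2$.
\end{theorem}

\noindent
This is proved in \S\S\ref{ssel}--\ref{smin}. We first deduce Theorems
\ref{strong} and \ref{fixed} from it.

\begin{lemma}\label{add}
Let $f$ be a sum of local invariants on $\Hom(G_K,\pm1)$. Let $X$ be a finite
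group of quadratic characters, cutting out the field $M$. There is a finite set
$S$, containing the places ramified in $M$, such that
$$
  f(1)+f(\chi\chi')=f(\chi)+f(\chi')
$$
for all $\chi'\in X$ and all $\chi$ admissible for $S$ and $M$.
\end{lemma}

\begin{proof}
Include in $S$ all $v$ such that $f_v(\chi')\ne0$ for some $\chi'\in X$. The
identity holds for $f_v$ if $\chi$ or $\chi'$ is trivial at $v$. Otherwise
$v\notin S$, both characters restrict to the unramified quadratic character, and
all four terms are zero.
\end{proof}

\begin{lemma}\label{same}
Let $f$ be a sum of local invariants on $\Hom(G_K,\pm1)$ with values in a finite
group. For every $A/K$ there is a $\chi$ with $A^\chi$ minimal and
$f(\chi)=f(1)$.
\end{lemma}

\begin{proof}
Choose $\chi_1,\chi_2,\dots$ successively. To get $\chi_i$, put
$X=\langle\chi_1,\dots,\chi_{i-1}\rangle$, take $S$ and $M$ from Lemma
\ref{add}, and apply Theorem \ref{twist} to $\prod_{\chi'\in X}A^{\chi'}$. For
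every non-empty product $\chi=\prod_{i\in I}\chi_i$, the twist $A^\chi$ is
minimal and $f(\chi)-f(1)=\sum_{i\in I}(f(\chi_i)-f(1))$. In a finite group one
of these sums is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fixed}]
By \cite[Theorem 1.1]{Zy} there is a curve $E/K$ of rank 2. By Lemma \ref{same}
it has a twist $E'$ of rank 0 or 1 with $\Lambda(E')=\Lambda(E)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{strong}]
Extend the rank and the local terms additively to products of fields. Then
$\rk A^\chi/L$ is the rank of $A$ over the quadratic \'etale $L$-algebra of
$\chi$, minus $\rk A/L$. It follows that the property of having a local formula
modulo $n$ passes to quadratic twists of $A$, as well as to extensions of $K$.
It also follows that $f(\chi)=\rk A^\chi/K\bmod n$ is a sum of local invariants.

For (1) it therefore suffices to show that $2f(1)=0$. Choose $\chi_1$ by
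Theorem \ref{twist} for $A$. Then choose $\chi_2$ by the same theorem for
$A\times A^{\chi_1}$, with $S$ and $M$ given by Lemma \ref{add} for
$X=\langle\chi_1\rangle$. If $A$ has a twisted prime, we put it in $S$ and use
the second assertion of the theorem both times. We get
\begin{equation}\label{four}
  f(1)=f(\chi_1)+f(\chi_2)-f(\chi_1\chi_2).
\end{equation}
Let $\chi$ denote any of $\chi_1,\chi_2,\chi_1\chi_2$. Each of them ramifies at
an odd prime of good reduction for $A$.

Suppose first that $A$ has a twisted prime and that all $s_\fl(B)$ are even.
Then the three twists $A^\chi$ have rank 0, so $f(1)=0$.

Next suppose only that $A$ has a twisted prime, and let $L$ be the quadratic
field of $\chi$. For a simple factor $B$ of $A$ we have $\Hom_K(B,B^\chi)=0$, as
$B$ and $B^\chi$ have different primes of bad reduction. So $B$ stays simple
over $L$, with the same endomorphism algebra. If it is real, then
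$s_\fl(B/L)=s_\fl(B)+s_\fl(B^\chi)$ is even. The twisted prime splits in $L$, so
the first case applies to $A/L$ and gives $f(1)+f(\chi)=0$. Now \eqref{four}
reads $f(1)=-f(1)$.

In general, each $A^\chi$ has a twisted prime. So $2f(\chi)=0$ by the second
case, and $2f(1)=0$ by \eqref{four}.

For (2) and (3), take $L$ with $\rk A/L\not\equiv0$, so that
$\rk A/L\equiv n/2\bmod n$. By Lemma \ref{same}, $A/L$ has a minimal twist whose
rank is also $n/2$ modulo $n$. This rank is non-zero and at most $\dim A$. In
the situation of (3), minimality forces $A$ to be real and the rank to be
$[F:\Q]$.
\end{proof}

\begin{remark}
It is suggested in \cite[Remark 7]{DD} that non-self-dual twists have no local
parity formula. Let $E/K$ be an elliptic curve with $\End_{\bar K}E=\Z$, and let
$\rho$ be an irreducible Artin representation that is not orthogonal. Let $W$ be
the irreducible rational representation containing $\rho$. The abelian variety
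$E\otimes W$ has endomorphism algebra $\End_{G_K}W$, so it is simple and not
real. By Lemma \ref{same}, if the multiplicity of $\rho$ in
$E^\chi(\bar K)\otimes\mathbb C$ modulo $n$ is a sum of local invariants, then
it is identically zero. This holds for $n=2$ as well.
\end{remark}

\section{Selmer cocycles}\label{ssel}

It is enough to prove Theorem \ref{twist} when $A$ has a twisted prime
unramified in $M$. Indeed, enlarge $S$ to contain the bad primes and the places
above $2\infty$. By Chebotarev's theorem there is a principal prime
$(\pi)\notin S$, split in $M$, such that $\pi$ is a square at all places of $S$.
Twist by $K(\sqrt\pi)$ and add $(\pi)$ to $S$.

So fix such a prime $\fq$, and an element $\tau_0$ of its inertia group that
acts on $T_2A$ as $-1$. Write $G_v\subset G_K$ for a decomposition group at $v$,
with $\tau_0\in G_\fq$. All characters $\chi$ below satisfy $\chi(\tau_0)=1$.

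\begin{notation}
Choose each simple factor $B$ of $A$ in its isogeny class so that the integers
of the centre of $\End B\otimes\Q$ act on it. Then
$T_2B=\bigoplus_{\fl}T_\fl B$, the sum being over the primes $\fl\mid2$ of the
centre. Let $U$ be a direct sum of representations $V_\fl B$, and $T\subset U$ a
$G_K$-stable lattice.

A cocycle $G_v\to T^\chi$ is \emph{Kummer} if its class lies in
$H^1_f(K_v,U^\chi)$, the image of the Kummer map. For $v\nmid2$ this is
automatic, as $H^1(K_v,U^\chi)=0$. For $1\le r\le\infty$, let $Z_r(T^\chi)$ be
the group of cocycles $c:G_K\to T^\chi/2^r$ with $c(\tau_0)=0$ whose restriction
to every $G_v$ is the reduction of a Kummer cocycle. (Here $T/2^\infty=T$.) At
an odd prime where $T^\chi$ is unramified, the local condition says that $c$ is
unramified.
\end{notation}

Since $\tau_0=-1$, each class in $H^1(K,U^\chi)$ has a unique representative
vanishing at $\tau_0$. So $Z_\infty(T^\chi)$ is a lattice in $H^1_f(K,U^\chi)$,
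and $Z_\infty(T^\chi)/2^r\subset Z_r(T^\chi)$.

\begin{lemma}\label{close}
There are $k$ and $r_0$, depending only on $T$, with the following properties.
Suppose that $r\ge r_0$ and that $Z_r(T^\chi)\cong Z_r(T)$ as abelian groups.
\begin{enumerate}
\item $\dim H^1_f(K,U^\chi)\le\dim H^1_f(K,U)$.
\item If equality holds, then every element of $Z_r(T^\chi)$ is congruent modulo
$2^{r-k}$ to an element of $Z_\infty(T^\chi)$.
\item If $T=T_\fl B$ with $B$ real, then
$s_\fl(B^\chi)\equiv s_\fl(B)\bmod2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $s$ and $s'$ for the $\Q_2$-dimensions of $H^1_f(K,U)$ and
$H^1_f(K,U^\chi)$. Let $\Sel^\chi\subset H^1(K,U^\chi/T^\chi)$ consist of the
classes that come locally from $H^1_f(K_v,U^\chi)$. Its divisible part is the
image of $H^1_f(K,U^\chi)$, and has finite index. Choose $k$ so that $2^{k-1}$
kills the quotient for $\chi=1$. Note that a coboundary $\partial w$ vanishing
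at $\tau_0$ has $2w=0$.

If $c\in Z_r(T)$, then $2^{k-1-r}c=z+\partial w$ in $U/T$, for a $U$-valued
Selmer cocycle $z$ with $z(\tau_0)=0$. Then $2w=0$, so $2^kc$ is the reduction
of $2^{r+1}z\in Z_\infty(T)$. A free $\Z/2^r$-submodule is a direct summand, so
$Z_r(T)$ is the sum of $(\Z/2^r)^s$ and a group killed by $2^k$. The same then
holds for $Z_r(T^\chi)$, which has $Z_\infty(T^\chi)/2^r\cong(\Z/2^r)^{s'}$ as a
summand. For $r>k$ this gives (1) and (2).

For (3), the map $Z_r(T^\chi)\to\Sel^\chi[2^r]$, $c\mapsto2^{-r}c$, has kernel
killed by 2. Its cokernel is also killed by 2. Indeed, represent a class by a
cocycle $z$ with $z(\tau_0)=0$. Then $2^rz$ is a coboundary, so $2^{r+1}z=0$ and
$2z$ is in the image.

Let $\delta_j$ count the summands of order greater than $2^j$ in a cofinitely
generated 2-group, including the divisible ones. If two groups are related by a
map with kernel and cokernel killed by $2^i$, then $\delta_{j+2i}$ of either is
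at most $\delta_j$ of the other. Hence, for $k+2\le j<r-2$,
$$
  \delta_j(\Sel^\chi)=s\qquad\text{and}\qquad
  \delta_j(\Sel^\chi/{\rm div})=s-s'.
$$
Fix a polarisation of $B$. It gives an antisymmetric Cassels--Tate pairing on
$\Sel^\chi/{\rm div}$ \cite{Fl}, for which $\mathcal O_F$ is self-adjoint and
whose kernel is killed by the degree of the polarisation. Twice this pairing is
the trace of an alternating $\mathcal O_\fl$-bilinear pairing. So, modulo a
subgroup whose exponent is bounded independently of $\chi$, the group
$\Sel^\chi/{\rm div}$ is $Y\oplus Y$ for an $\mathcal O_\fl$-module $Y$. If
$r_0$ is large, then $2\delta_j(Y)=2\delta_{j+1}(Y)=s-s'$ for some $j$. The
first equality forces every cyclic $\mathcal O_\fl$-summand of $Y$ to contribute
$0$ or $[F_\fl:\Q_2]$ to $\delta_j(Y)$. So $2[F_\fl:\Q_2]$ divides $s-s'$.
\end{proof}

\section{Auxiliary primes}\label{saux}

Let $M_0/K$ be a finite Galois extension unramified at $\fq$, with group
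$\Gamma$. Let $S$ be a finite set containing the places above $2\infty$, the bad
primes of $A$ and the primes ramified in $M_0$. Write $G_S$ for the Galois group
of the maximal extension of $K$ unramified outside $S$. Let $M_1(S)$ be the
maximal abelian extension of $M_0$ of exponent 2 unramified outside $S$.

An \emph{auxiliary prime} is a prime $p\notin S$ of $K$, with a choice of $G_p$,
whose Frobenius in $\Gal(M_1(S)/K)$ is $\tau_0$. It splits completely in $M_0$.
Let $\fp$ and $\fq_0$ be the primes of $M_0$ determined by $G_p$ and $G_\fq$. By
class field theory there is an $a_p\in M_0^\times$ which is a non-square unit
times a square at $\fq_0$, is a square at all other places above $S$, and has
odd valuation only at $\fp$.

Let $\tau_p\in G_p$ lift a generator of tame inertia. Let $\phi_p\in G_p$ be a
Frobenius element whose image in $G_p^{\rm ab}/2$ is the local Artin symbol of
$a_p$. For auxiliary primes $p,p'$, possibly equal, put
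$$
  \Lk(p,p')=\sum g\ \in\F_2[\Gamma],
$$
summed over the $g\in\Gamma$ such that $g\fp'\ne\fp$ and $a_p$ is not a square
at $g\fp'$. By the product formula for the Hilbert symbols $(a_p,ga_{p'})$, the
involution $g\mapsto g^{-1}$ takes $\Lk(p,p')$ to $\Lk(p',p)$.

Let $Q$ be a finite set of auxiliary primes, and $c$ a cocycle on $G_{S\cup Q}$
with values in an $\F_2[\Gamma]$-module. Its restriction to $G_{M_0}$ is an
equivariant homomorphism, and Artin reciprocity for $a_p$ gives
\begin{equation}\label{link}
  c(\phi_p)-c(\tau_0)=\sum_{p'\in Q}\Lk(p,p')\,c(\tau_{p'})\qquad(p\in Q).
\end{equation}

\begin{definition}
The set $Q$ is \emph{paired} if it is partitioned into pairs, and $\Lk(p,p')$
depends only on the pairs containing $p$ and $p'$. This includes the case
$p=p'$.
\end{definition}

\noindent
The matrix $\Lk$ then takes every vector to one that is constant on pairs, and
it kills the vectors that are constant on pairs.

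For a pair $P=\{p,p'\}$, let $\psi_P$ be the quadratic character of
$N_{M_0/K}(a_pa_{p'})$. It is trivial at all places of $S$ and ramifies exactly
at $P$. By \eqref{link} it is trivial on $\phi_{p''}$ for every $p''\in Q$. For
$e=(e_P)$ with $e_P\in\{0,1\}$, put $\psi_e=\prod\psi_P^{e_P}$, and write
$e_p=e_P$ for $p\in P$. Viewing $e$ as a diagonal matrix, we have
$(e\Lk)^2=0$.

\begin{lemma}\label{pairs}
Let $M'\supset M_1(S)$ be finite Galois over $K$ and unramified outside $S$. Put
$h=|\F_2[\Gamma]|+1$, and let $\sigma_1,\dots,\sigma_h\in G_{M_1(S)}$. Every
paired set can be enlarged by one pair whose Frobenius elements in $\Gal(M'/K)$
are $\sigma_i\tau_0$ and $\sigma_j\tau_0$ for some $i\ne j$. The value of $\Lk$
between the new pair and each old pair can be prescribed to be $0$ or $1$.
\end{lemma}

\begin{proof}
Choose auxiliary primes $p_1,\dots,p_h$ in turn, $p_j$ having Frobenius
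$\sigma_j\tau_0$. For an earlier prime $p$ and $g\in\Gamma$, the only prime
outside $S$ that ramifies in $M_0(\sqrt{ga_p})/M_0$ is $g\fp$. So these square
roots are independent over $M'$, and by Chebotarev's theorem we can prescribe
all the $\Lk(p,p_j)$. Take the required values for $p$ in the given set, and
take $\Lk(p_i,p_j)=\Lk(p_i,p_i)$ for $i<j$. Two of the $p_j$ have the same
$\Lk(p_j,p_j)$, and they form the new pair.
\end{proof}

Let $T$ be a lattice as in \S\ref{ssel} such that $G_{M_0}$ acts trivially on
$\bar T=T/2$. Let $R$ be a finite local commutative ring with residue field
$\F_2$, whose maximal ideal satisfies $\fm^r=0$. Let $W$ be the twist of
$T\otimes R$ by a character $G_S\to R^\times$ trivial at $\tau_0$. Suppose that
$Q$ is paired and that $\phi_p$ acts on $W$ as $-1$ for all $p\in Q$. For a
quotient $R'$ of $R$, let $Z(e,R')$ be the group of cocycles
$c:G_{S\cup Q}\to W^{\psi_e}\otimes_RR'$ with
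$$
  c(\tau_0)=0,\qquad c(\tau_p)=e_p\,c(\phi_p)\quad(p\in Q).
$$
The group $G_p$ acts on $W^{\psi_e}$ by a quadratic character. The cocycles on
$G_p$ with $c(\tau_p)=e_pc(\phi_p)$ are zero on its kernel and take an arbitrary
constant value elsewhere. In particular, they lift from $R'$ to $R$.

The next lemma describes $Z(e,R')$ by a matrix whose size does not depend
on~$Q$.

\begin{lemma}\label{model}
There are a $t'\times t$ matrix $H(e)$ over $R$, and linear maps
$\ev_\sigma(e):R^t\to W$ for $\sigma\in G_{S\cup Q}$, such that
\begin{enumerate}
\item $t,t'\le C|S|$, where $C$ depends only on $T$ and $M_0$;
\item their entries are polynomials in $e$ of degree at most $3r^2$, and
$\ev_{\tau_p}(e)=0$ whenever $e_p=0$;
\item for all $e$ and $R'$, the map $x\mapsto(\sigma\mapsto\ev_\sigma(e)x)$ is
an isomorphism from the kernel of $H(e)$ on $(R')^t$ to $Z(e,R')$.
\end{enumerate}
\end{lemma}

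\begin{proof}
Put $G=G_{S\cup Q}$ and $t=\dim Z^1(G_S,\bar T)$, and let $O$ be the kernel of
$H^2(G,\bar T)\to\bigoplus_{p\in Q}H^2(G_p,\bar T)$. Class field theory over
$M_0$ gives $t\ll|S|$. By Poitou--Tate duality, the classes in $O$ that are
trivial at $S$ form a group dual to a subgroup of $H^1(G_S,\bar T^\vee)$. So
$\dim O\ll|S|$ as well.

On cochains with values in $\bar T$, choose three linear maps: a projection
$\pi$ of $C^2$ onto the coboundaries; a map $o:C^2\to O$ that sends each cocycle
with class in $O$ to its class; and a map $\kappa:C^1\to\F_2^t$ that is
bijective on $Z^1(G_S,\bar T)$. The modules $C^i(G,W)$ are free over $R$, so
these maps lift to maps of free $R$-modules. Let $\partial_e$ be the coboundary
operator of $W^{\psi_e}$, and for $c\in C^1(G,W)$ put
$$
  \Psi_e(c)=\Bigl(\pi\partial_ec,\ \kappa c,\
   \bigl(c(\tau_p)-e_p(c(\phi_p)-c(\tau_0))\bigr)_{p\in Q}\Bigr).
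$$
This has degree at most $r$ in $e$, because
$\psi_e=\prod(1+e_P(\psi_P-1))$ and $2^r=0$ in $R$.

The map $Z^1(G,\bar T)\to\bar T^Q$, $c\mapsto(c(\tau_p))$, has kernel
$Z^1(G_S,\bar T)$. It is onto, as one sees by corestricting from $M_0$ the
classes $a_p\otimes u$ with $u\in\bar T$. So $\Psi_0$ is an isomorphism modulo
$\fm$, and hence an isomorphism. Put $\nu=1-\Psi_0^{-1}\Psi_e$. Modulo $\fm$,
the image of $\nu$ consists of cocycles with $\kappa c=0$. These are determined
by the vector $(c(\tau_p))$, on which $\nu$ acts as $e\Lk$ by \eqref{link}. So
$\nu^3\equiv0\bmod\fm$, and $\Psi_e^{-1}=\sum_{i<3r}\nu^i\Psi_0^{-1}$.

For $x\in R^t$ put $c=\Psi_e^{-1}(0,x,0)$, and define
$$
  \ev_\sigma(e)x=c(\sigma),\qquad H(e)x=\bigl(c(\tau_0),\,o\,\partial_ec\bigr).
$$
Then (1) and (2) hold, and every element of $Z(e,R')$ comes from a unique
$x\in(R')^t$, which lies in the kernel of $H(e)$.

Conversely, suppose that $H(e)x=0$ over $R'$ and that
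$\partial_ec\equiv0\bmod\fm^i$. Modulo $\fm^{i+1}$, the cochain $\partial_ec$ is
a cocycle with values in a sum of copies of $\bar T$. Its class is trivial on
every $G_p$ with $p\in Q$, because the local cocycle $c|_{G_p}\bmod\fm^i$ lifts.
Being killed by $o$, it is a coboundary; being killed by $\pi$, it is zero. By
induction $\partial_ec=0$.
\end{proof}

For $v\in S$ fix topological generators of $G_v$; their number can be bounded in
terms of $K$ \cite[\S VII.4]{NSW}. Call $e$ \emph{neutral} if $H(e)=H(0)$ and
$\ev_\sigma(e)=\ev_\sigma(0)$ for all these generators $\sigma$. This is a
system of $O(|S|^2)$ equations in $R$. For neutral $e$ we get isomorphisms
$Z(0,R')\cong Z(e,R')$ that preserve the restrictions to $G_v$ for all $v\in S$.

Suppose that $W\otimes R'=T^\chi/2^j$, with $\chi$ unramified outside $S$, and
that each $\phi_p$ acts as $-1$ on $T^\chi/2^{j+1}$. When $e_p=1$, the cocycles
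$G_p\to T^{\chi\psi_e}$ are the $\partial w$ with $w\in\frac12T$. Their
reductions modulo $2^j$ are exactly the cocycles with $c(\tau_p)=c(\phi_p)$. So
$Z_j(T^{\chi\psi_e})$ is cut out of $Z(e,R')$ by the conditions at $S$, and
\begin{equation}\label{neutral}
  Z_j(T^{\chi\psi_e})\cong Z_j(T^\chi)\qquad\text{if $e$ is neutral.}
\end{equation}

\section{Minimal twists exist}\label{smin}

Say that $\chi$ \emph{preserves parity} if $s_\fl(B^\chi)\equiv s_\fl(B)\bmod2$
for all real factors $B$ and all $\fl$. Call $A$ \emph{excessive} if it has a
real factor with some $s_\fl(B)\ge2$, or a non-real simple factor of positive
rank.

\begin{lemma}\label{drop}
There is an admissible $\chi$ that preserves parity. If $A$ is excessive, then
there is one with $\dim H^1_f(K,V_2A^\chi)<\dim H^1_f(K,V_2A)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{twist}]
Apply Lemma \ref{drop} once, and then repeatedly until the twist is no longer
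excessive. Add the newly ramified primes to $S$ each time, so that the product
of the characters is admissible.
\end{proof}

It remains to prove Lemma \ref{drop}. To an excessive $A$ we attach a
representation $U$, a class $\xi\in H^1_f(K,U)$, and a non-zero equivariant
\emph{symmetric} pairing $(\,,):U\times U\to\Q_2(1)$. Write $e_B$ for the Weil
pairing of a polarisation of $B$.
\begin{itemize}
\item If $B$ is real and $s_\fl(B)\ge2$, take $U=(V_\fl B)^2$. Let the two
components of $\xi$ be $F_\fl$-independent, and pair $(x,y)$ with $(x',y')$ to
$e_B(x,y')+e_B(x',y)$.
\item If $B$ is not real and has a point of infinite order, take $U=V_2B$ and
let $\xi$ be the class of that point. The Rosati involution is non-trivial, so
there is an endomorphism $\beta\ne0$ with $\beta^\dagger=-\beta$. Put
$(x,y)=e_B(x,\beta y)$.
\end{itemize}
By local Tate duality, the spaces $H^1_f(K_v,U^\chi)$ are isotropic for the
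resulting cup product.

Represent $\xi$ by the cocycle with $\xi(\tau_0)=0$. By Faltings' theorems
\cite{Fa}, $U$ is semisimple and its endomorphisms come from $\End B\otimes\Q_2$.
No non-zero endomorphism kills $\xi$, so the values of $\xi$ span $U$. They
generate a stable lattice $T_0$. Scale the pairing so that $(T_0,T_0)=\Z_2(1)$,
and fix a generator of $\Z_2(1)$. Then there are $g',g''\in G_K$ such that
\begin{equation}\label{odd}
  (\beta',\beta'')\ \text{is odd},\qquad\text{where}\quad
  \beta'=\xi(g'),\quad\beta''=\xi(g'').
\end{equation}
If $A$ is not excessive, just take $T_0=0$ and $\xi=0$.

Let $\cT$ consist of $T_0$ and all the $T_\fl B$. Let $M_0$ be the field cut out
by the modules $T/2$ for $T\in\cT$ and by the cocycle $\xi\bmod2$. It is
unramified at $\fq$, since $\xi$ vanishes on $G_\fq$.

Enlarge $S$ to be as in \S\ref{saux} and to contain the primes ramified in $M$.
Then add finitely many primes whose Frobenius elements detect all of
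$Z^1(G_S,T_0/2)$. For the new $S$, and for any larger one, a cocycle
$G_S\to T_0/2$ that vanishes on $G_v$ for all $v\in S$ is zero.

\begin{lemma}\label{rigid}
Let $Q$ be paired, and let $c$ be a cocycle on $G_{S\cup Q}$ with values in a
successive extension of copies of $T_0/2$. If $c$ vanishes on $G_v$ for all
$v\in S$, and $c(\tau_p)=e_pc(\phi_p)$ for all $p\in Q$, then $c=0$.
\end{lemma}

\begin{proof}
We may assume that the module is $T_0/2$. By \eqref{link}, the vector
$u=(c(\tau_p))$ satisfies $u=e\Lk u=(e\Lk)^2u=0$. So $c$ factors through $G_S$,
and is zero.
\end{proof}

\begin{notation}
Given independent characters $\chi_1,\dots,\chi_b$ generating a group $X$, let
$t_i$ be the function on $X$ that is 2 on the products involving $\chi_i$ and 0
on the others. Then $t_i^2=2t_i$. Put $t_I=\prod_{i\in I}t_i$, and let
$$
  R_j=\bigoplus_{|I|<j}(\Z/2^{j-|I|})\,t_I
$$
be the ring of functions $X\to\Z/2^j$ generated by the $t_i$. It is local, with
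$\fm=(2,t_1,\dots,t_b)$ and $\fm^j=0$. The tautological character
$\sigma\mapsto(\chi\mapsto\chi(\sigma))$ takes values in $R_j^\times$. Let $W_j$
be the twist of $T_0\otimes R_j$ by it.
\end{notation}

\begin{lemma}\label{cube}
For every $N\ge2$ there is a $w$ with the following property. For every $b$
there are admissible $\chi_1,\dots,\chi_b$, ramified at disjoint sets of $2w$
primes, such that
\begin{enumerate}
\item $Z_j(T^\chi)\cong Z_j(T)$ for all $\chi\in X$, $T\in\cT$ and $j\le N$;
\item there is a cocycle $\txi:G_K\to W_N$ whose value at each $\chi$ lies in
$Z_N(T_0^\chi)$, and whose value at $1$ is $\xi\bmod2^N$;
\item there are $\gamma_i\in G_{MM_0}$, acting trivially on all $T\in\cT$ and as
$1-t_i$ on $W_N$, with $\txi(\gamma_i)\in2t_iW_N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M'$ contain $M$, $M_1(S)$ and the fields cut out by the $T/2^{N+1}$ and by
$\xi\bmod2^N$. Lemma \ref{pairs} gives an arbitrarily long sequence of pairs,
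all with Frobenius $\tau_0$ in $M'$. Apply Lemma \ref{model} with $R=\Z/2^N$ to
each $T\in\cT$. Let $x_0$ correspond to $\xi$ at $e=0$, and put
$\xi_e(\sigma)=\ev_\sigma(e)x_0$. Write all polynomials in multilinear form, and
put $w=2^N(3N^2)!$.

Colour each set $I$ of at most $3N^2$ pairs by the coefficients of
$\prod_{P\in I}e_P$ in the equations for neutrality and in the $\xi_e(\tau_p)$,
where $p$ runs in order through the primes of $I$. The number of colours does
not depend on the length of the sequence. By Ramsey's theorem there is a
subsequence of $bw$ pairs on which the colour depends only on $|I|$. Discard the
other pairs, cut the subsequence into $b$ intervals of length $w$, and let
$\chi_i$ be the product of the $\psi_P$ over the $i$th interval.

Let $e$ be the indicator function of a union of intervals. The binomial
coefficients $\binom{lw}{j}$ with $1\le j\le3N^2$ are divisible by $2^N$. So $e$
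is neutral, which gives (1) by \eqref{neutral}, and shows that
$\xi_e\in Z_N(T_0^{\psi_e})$. Every monomial of $\xi_e(\tau_p)$ involves $e_p$.
Group them by their part in the interval of $p$, and by how many of their
variables lie before and after that interval. The same divisibility shows that
$\xi_e(\tau_p)=e_pu_p$, with $u_p$ independent of $e$.

We claim that $4\mid u_p$. We have $\xi(\tau_p)=\xi(\phi_p)=0$ modulo $2^N$, so
Lemma \ref{rigid} gives $\xi_e=\xi+2\rho$. Write $\psi_e=(-1)^{\bar\psi}$.
Modulo 2, the pair $(\rho+\bar\psi\xi,\bar\psi)$ is a cocycle in the
$\F_2[\Gamma]$-module $T_0/2\oplus\F_2$ with action
$\sigma(x,y)=(\sigma x+y\xi(\sigma),y)$. Its values at $\phi_p$ and $\tau_p$ are
$v_p=(\rho(\phi_p),0)$ and $e_pv_p+(0,e_p)$. By \eqref{link}, the vector $(v_p)$
is constant on pairs. Hence so is the vector of values at the $\tau_p$, and
\eqref{link} now gives $v_p=0$. So $\rho(\tau_p)\equiv0\bmod2$, as claimed.

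Together the $\xi_e$ form a cocycle $\txi$ with values in the functions
$X\to T_0/2^N$. For $p$ in the $i$th interval, the claim says that
$\txi(\tau_p)\in2t_iW_N$. Modulo the submodule $W_N$, the cocycle $\txi$
vanishes at all $\tau_p$ and on $G_v$ for all $v\in S$. By Lemma \ref{rigid}
with $e=0$, it takes values in $W_N$. This proves (2), and (3) holds with
$\gamma_i=\tau_p$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{drop}]
The first assertion follows from Lemmas \ref{cube}(1) and \ref{close}(3).
Suppose that $A$ is excessive and that the second assertion fails. Take $k$ and
$r_0$ as in Lemma \ref{close}, valid for all $T\in\cT$. Fix $a>\max(k+2,r_0)$,
and put
$$
  r=a+1+k,\qquad N=2a+2.
$$
Apply Lemma \ref{cube} with a large even $b$; implied constants below do not
depend on $b$. Let $S'$ consist of $S$ and the primes ramified in the $\chi_i$,
so that $|S'|\ll b$. From now on we use \S\ref{saux} and Lemma \ref{rigid} with
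$S'$ in place of $S$. We will construct one more character $\psi$ and compute a
Cassels--Tate pairing for it in two ways.

\smallskip
\emph{Step 1: the character $\psi$.}
A \emph{label} is a set $I=\{i_1,\dots,i_a\}$ of $a$ elements, contained in the
first or in the second half of $\{1,\dots,b\}$. Let $g$ be $g'$ or $g''$
accordingly, and put
$$
  \sigma_I=[\gamma_{i_1},[\gamma_{i_2},\dots,[\gamma_{i_a},g]\dots]].
$$
This element acts trivially on all $T\in\cT$, on $M$, on $M_1(S')$ and on
$K^{\rm ab}$. For any $\sigma$ we have
$\txi([\gamma_i,\sigma])=-t_i\txi(\sigma)-(\sigma-1)\txi(\gamma_i)$. So Lemma
\ref{cube}(3) gives
\begin{equation}\label{label}
  \txi(\sigma_I\tau_0)=\txi(\sigma_I)\in t_I\bigl(\xi(g)+\fm W_N\bigr).
\end{equation}

Let $M'$ contain $M$, $M_1(S')$, $\mu_8$ and the fields cut out by $X$, by the
$T/2^{N+1}$ and by $\txi$. Divide the labels in each half into disjoint
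collections of size $h$, ignoring any remainder. For each choice of one
collection from each half, use Lemma \ref{pairs} to add a \emph{block} of two
pairs. Each prime has a label $I$, and Frobenius $\sigma_I\tau_0$ in $M'$. One
pair has two distinct labels from the first collection, and the other has two
distinct labels from the second. We require $\Lk=1$ between the two pairs of a
block, and $\Lk=0$ between different blocks. There are $m\gg b^{2a}$ blocks.

Apply Lemma \ref{model} to the tautological twists of $T\otimes R_r$ for
$T\in\cT$, using a single variable for the two pairs of each block. The group
$R_r$ has $O(b^{r-1})$ cyclic summands. So neutrality amounts to
$O(b^{r+1})=O(b^{a+k+2})$ congruences $F_i(e)\equiv0\bmod2^r$, where the $F_i$
are integer polynomials of degree at most $3r^2$ without constant term.

These congruences have a non-zero solution in $\{0,1\}^m$ when $b$ is large
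(cf.\ \cite{Sch}). Indeed, $\prod_i\binom{F_i(e)-1}{2^r-1}$ is odd exactly at
the solutions. Its degree is less than $m$, as $a+k+2<2a$. So its alternating
sum over $\{0,1\}^m$ vanishes, and $e=0$ cannot be the only solution.

Take a non-zero solution $e$, put $\psi=\psi_e$, and let $Q$ be the set of
primes with $e_p=1$. By neutrality, $\txi$ gives a cocycle $\bar\eta$ on
$G=G_{S'\cup Q}$ with values in $W_r^\psi$, such that
$$
  \bar\eta=\txi\ \text{on}\ G_v\quad(v\in S'),\qquad
  \bar\eta(\tau_p)=\bar\eta(\phi_p)\quad(p\in Q).
$$
For every $\chi\in X$, the character $\chi\psi$ is admissible, and
$Z_r(T^{\chi\psi})\cong Z_r(T)$ for all $T\in\cT$ by \eqref{neutral} and Lemma
\ref{cube}(1). By Lemma \ref{close}, $\chi\psi$ preserves parity and does not
increase any $\dim H^1_f(K,V_\fl B)$. By our assumption it therefore leaves all
these dimensions unchanged. So, by Lemma \ref{close}(2), the value of $\bar\eta$
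at $\chi$ is congruent modulo $2^{a+1}$ to some
$z_\chi\in Z_\infty(T_0^{\chi\psi})$.

\smallskip
\emph{Step 2: an invariant that vanishes.}
Let $J$ be the kernel of $R_N\to R_{a+1}$, so that $J^2=0$. From now on consider
$\bar\eta$ modulo $J$. It lifts locally to cocycles $\eta_v$ in $W_N^\psi$: take
$\eta_v=\txi|_{G_v}$ for $v\in S'$, and a lift with
$\eta_p(\tau_p)=\eta_p(\phi_p)$ for $p\in Q$. At every $\chi$ these are
reductions of Kummer cocycles.

Lift $\bar\eta$ to a cochain $\eta:G\to W_N^\psi$, and form cup products using
the $R_N$-bilinear extension of $(\,,)$. Since $J^2=0$, the cochain
$\eta\cup\partial\eta$ is a 3-cocycle with values in $R_N(1)$. On $G_v$ it
equals $-\partial(\eta\cup(\eta-\eta_v))$. By Poitou--Tate, $H^3$ is detected at
the real places, so $\eta\cup\partial\eta=\partial\Theta$ for some cochain
$\Theta$ on $G$. Put
$$
  D=\sum_{v\in S'\cup Q}\inv_v\bigl(\Theta+\eta\cup(\eta-\eta_v)\bigr)\ \in R_N.
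$$
This is the usual recipe for the Cassels--Tate pairing of $\bar\eta$ with itself
\cite{MS}. By reciprocity, $D$ does not depend on $\Theta$. It does not depend
on $\eta$ either: replacing $\eta$ by $\eta+\delta$ and $\Theta$ by
$\Theta-\eta\cup\delta$ leaves each local cocycle unchanged.

To compute the value of $D$ at $\chi$, we may therefore take $\eta=z_\chi$ and
$\Theta=0$. Each local term is then the reduction of a cup product of two Kummer
cocycles. Such a product is zero, because $H^1_f$ is isotropic and
$H^2(G_v,\Z_2(1))$ is torsion-free. Hence $D=0$.

\smallskip
\emph{Step 3: one coefficient of $D$.}
Choose a block in $Q$, and labels $I'$ and $I''$ from its first and second
pairs. Put $\epsilon'=t_{I'}$ and $\epsilon''=t_{I''}$. The coefficient $D_0$ of
$\epsilon'\epsilon''$ in $D$ lies in $\Z/4$. We will show that $D_0=2$.

Let $\bar R$ be the quotient of $R_N$ by 4 and by the $t_i$ with
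$i\notin I'\cup I''$. It is free over $\Z/4$ on the $t_I$ with
$I\subset I'\cup I''$. Put $\bar W=W_N\otimes\bar R$, and for $x,y\in\bar W$ let
$\pr xy\in\Z/4$ be the coefficient of $\epsilon'\epsilon''$ in $(x,y)$. Then
$D_0$ is given by the formula for $D$, with cup products now taken for
$\pr{\,}{}$ and with any $\Z/4$-valued primitive $\Theta$. In $\bar R$ we have
$$
  (\epsilon')^2=(\epsilon'')^2=0,\qquad
  \fm\epsilon'+\fm\epsilon''\subset J,\qquad J^2=0.
$$
Also $\pr xx$ is always even, because $t_I^2=2^{|I|}t_I$. By \eqref{label}, the
element $\alpha_p=\txi(\phi_p)$ of $\bar W$ lies in
$\epsilon'(\beta'+\fm\bar W)$ if $p$ has label $I'$, lies in
$\epsilon''(\beta''+\fm\bar W)$ if $p$ has label $I''$, and is zero otherwise.

Modulo $(2,J)$ the twist by $\psi$ is invisible. There $\theta=\bar\eta-\txi$ is
a cocycle which vanishes on $G_v$ for $v\in S'$, and
$\theta(\tau_p)=\theta(\phi_p)+\alpha_p$. By Lemma \ref{rigid} it is zero modulo
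$(\epsilon',\epsilon'')$. So $\theta=\epsilon'\theta'+\epsilon''\theta''$ for
cocycles $\theta',\theta''$ with values in $T_0/2$. The difference
$\theta'(\tau_p)-\theta'(\phi_p)$ is $\beta'$ if $p$ has label $I'$, and is zero
otherwise. By \eqref{link}, the vector $(\theta'(\phi_p))$ is constant on pairs,
so it is killed by $\Lk$. Using \eqref{link} again, we find
\begin{equation}\label{theta}
  \theta'(\phi_p)=\sum_{p'\text{ of label }I'}\Lk(p,p')\,\beta'.
\end{equation}

We may now take the image of $\eta$ in $\bar W$ to be
$$
  \eta=x+y+z,\qquad x=\txi+2\rho.
$$
Here $y$ has values in $\epsilon'\bar W$ and lifts $\epsilon'\theta'\bmod J$,
and $z$ has values in $\epsilon''\bar W$ and lifts $\epsilon''\theta''\bmod J$.
Each of $x,y,z$ is a cocycle modulo $J$ for the twisted action. We choose $y,z$
and $\rho$ by means of set-theoretic sections that take 0 to 0. Then they vanish
on $G_v$ for $v\in S'$. For $p\in Q$, all these cochains, and $\eta_p$, factor
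through $G_p^{\rm ab}/2$ on $G_p$.

Next we write down $\Theta$. Put $\psi=(-1)^{\bar\psi}$. Then
$\partial x=2(\partial\rho+\bar\psi\cup\txi)$, and so
$x\cup\partial x=\partial(2\txi\cup\rho+\omega)$, where
$$
  \omega(\sigma_1,\sigma_2)=\bar\psi(\sigma_1)
  \bigl(\pr{\txi(\sigma_1\sigma_2)}{\txi(\sigma_1\sigma_2)}
        -\pr{\txi(\sigma_1)}{\txi(\sigma_1)}\bigr).
$$
Indeed, $\omega$ has even values, and expanding gives
$$
  \partial\omega(\sigma_1,\sigma_2,\sigma_3)
  =2\bar\psi(\sigma_2)\pr{\txi(\sigma_1)}{\sigma_1\sigma_2\txi(\sigma_3)}.
$$
For $(u,u')=(x,y)$ or $(x+y,z)$, put
$$
  \Xi(u,u')=-u\cup u'+\mu,\qquad
  \mu(\sigma_1,\sigma_2)=\pr{u'(\sigma_1\sigma_2)}{\partial u(\sigma_1,\sigma_2)}.
$$
The cocycle identities for $\partial u$ and for $u'\bmod J$ give
$\partial\mu=\partial u\cup u'-u'\cup\partial u$. Since $u'\cup\partial u'=0$
and $2u'\cup\partial u=0$, it follows that
$$
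  \partial\,\Xi(u,u')=(u+u')\cup\partial(u+u')-u\cup\partial u.
$$
So we can take
$$
  \Theta=2\txi\cup\rho+\omega+\Xi(x,y)+\Xi(x+y,z).
$$

\smallskip
\emph{Step 4: the local terms.}
For $v\in S'$, both $\Theta$ and $\eta-\eta_v$ vanish on $G_v$, so $v$
contributes nothing.

Let $p\in Q$, and drop the subscript $p$ from $\tau,\phi,\alpha$. For a
2-cochain $c$ put $[c]=c(\tau,\phi)-c(\phi,\tau)$. The maximal pro-2 quotient of
$G_p$ has the single relation $\phi\tau\phi^{-1}=\tau^{q}$, where
$q\equiv1\bmod8$ is the norm of $p$. In a central extension of $(\Z/2)^2$ by
$\Z/4$, every element has order dividing 8. So for a $\Z/4$-valued cocycle $c$
that factors through $G_p^{\rm ab}/2$, we have $\inv_pc=\pm[c]$.

For a 1-cochain $u$ write $u_\tau=u(\tau)$ and $\Delta u=u(\phi)-u(\tau)$. Both
$\tau$ and $\phi$ act on $\bar W^\psi$ as $-1$, so
$$
  [u\cup u']=\pr{\Delta u}{u'_\tau}-\pr{u_\tau}{\Delta u'},\qquad
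  [\partial u]=-2\Delta u.
$$
A cocycle $u'$ modulo $J$ satisfies $u'(\tau\phi)\equiv-\Delta u'$. We also have
$x_\tau=2\rho_\tau$, $\Delta x\equiv\alpha\bmod2$, $\Delta\eta\in J\bar W$ and
$\Delta\eta_p=0$. Finally, $\omega$ vanishes on $G_p$ because
$\pr\alpha\alpha=0$. The remaining terms are
\begin{align*}
  [2\txi\cup\rho]&=\pr\alpha{x_\tau},\\
  [\Xi(x,y)]&=-\pr{\Delta x}{y_\tau}+\pr{x_\tau}{\Delta y}+2\pr{\Delta y}{\Delta x},\\
  [\Xi(x+y,z)]&=-\pr{\Delta\eta}{z_\tau}+\pr{x_\tau+y_\tau}{\Delta z},\\
  [\eta\cup(\eta-\eta_p)]&=-\pr{x_\tau+y_\tau+z_\tau}{\Delta\eta}.
\end{align*}
In the third line we used $(\epsilon'')^2=0$ and $2\epsilon''J=0$. Using
$(\epsilon')^2=0$ as well, the sum of the four lines is
$$
  \pr{x_\tau}{\alpha-\Delta x}-2\pr{z_\tau}{\Delta\eta}
  +2\pr{y_\tau+\Delta y}{\Delta x}=2\pr{y(\phi)}{\alpha}.
$$
This equals $2(\theta'(\phi_p),\beta'')$ if $p$ has label $I''$, and is zero
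otherwise.

Among the primes $p$ of label $I''$ and $p'$ of label $I'$, exactly one choice
of $(p,p')$ lies in a common block. It has $\Lk(p,p')=1$, and all the others
have $\Lk(p,p')=0$. By \eqref{theta} and \eqref{odd},
$$
  D_0=2(\beta',\beta'')=2\in\Z/4,
$$
which contradicts Step 2.
\end{proof}

\section{Expectations}\label{sexp}

Suppose that $\End_{\bar K}A=\Z$ and $n>2$. By Theorem \ref{strong}, the rank of
$A$ modulo $n$ is a sum of local invariants if and only if $n$ divides $d(A)$,
in which case all the local terms can be taken to be zero. We expect that
$d(A)\le2$, so that this degenerate case never occurs, but we have not proved
it. For a given $A$ it is enough to find one quadratic twist, over one extension
of $K$, of rank 1 or 2.

\begin{remark}
Suppose that some quadratic twist of such an $A$, over some extension of $K$,
has a twisted prime and odd $2^\infty$-Selmer rank. Then Theorem \ref{twist}
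gives a twist of $2^\infty$-Selmer rank exactly 1. If the 2-primary part of its
Tate--Shafarevich group is finite, then $d(A)=1$.
\end{remark}

\end{document}
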